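\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chr}{char}

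\title[Boomerang subgroups of non-uniform lattices]{Infinite boomerang subgroups of non-uniform higher-rank lattices have finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a boomerang subgroup of a non-uniform irreducible higher-rank lattice in characteristic zero is central or has finite index. The same holds for such lattices in products in odd characteristic. This answers a question of Glasner and Lederle for these lattices, and extends stabilizer rigidity to non-singular actions in which every element is conservative.
\end{abstract}

\maketitle

\section{Introduction}

By the normal subgroup theorem of Margulis \cite{Margulis}, an infinite subgroup of an irreducible higher-rank lattice which is invariant under conjugation has finite index. It is natural to ask how much invariance this conclusion really requires.

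Stuck and Zimmer \cite{SZ} showed that invariance in distribution is enough in the presence of Kazhdan's property (T): an invariant random subgroup is almost surely central or of finite index. Dogon, Glasner, Gorfine, Hanany and Levit \cite{DGGHL} removed property (T) for non-uniform lattices by classifying their characters. More recently, Machado and Yifrach \cite{MY} announced a proof of the Stuck--Zimmer conjecture based on local spectral gap.

These results concern invariant probability measures. Glasner and Lederle \cite{GL} isolated a property of a single subgroup which records what Poincar\'e recurrence says about such a measure. Let $\Sub(\Gamma)$ be the space of subgroups of a countable group $\Gamma$, with the Chabauty topology.

\begin{definition}
A subgroup $\Delta\le\Gamma$ is a \emph{boomerang subgroup} if for every $\gamma\in\Gamma$ there is a sequence $n_i\to\infty$ with $\gamma^{n_i}\Delta\gamma^{-n_i}\to\Delta$ in $\Sub(\Gamma)$.
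\end{definition}

Normal subgroups are boomerang subgroups, and so is almost every subgroup drawn from an invariant random subgroup. In general the return times $n_i$ may be arbitrarily sparse, and there is no measure to average against.

In this paper a \emph{semisimple group} is a product $H=\prod_{i=1}^n\mathbf H_i(k_i)$, where the $k_i$ are local fields and $\mathbf H_i$ is a connected, almost $k_i$-simple and isotropic $k_i$-group. Its rank is the sum of the $k_i$-ranks of the $\mathbf H_i$. We prove the following.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a non-uniform irreducible lattice in a semisimple group $H$ with $\rank(H)\ge2$. Assume either that the fields $k_i$ have characteristic zero, or that their characteristic is odd and $H$ has at least two factors. Then every boomerang subgroup of $\Lambda$ is central or has finite index.
\end{theorem}

Glasner and Lederle \cite{GL} proved this for $S$-arithmetic groups over a number field $F$ whose $F$-rank is at least two, such as $\mathrm{SL}_n(\Z)$ with $n\ge3$. That hypothesis excludes every irreducible lattice in a product of rank-one groups. They asked whether a boomerang subgroup with dense projections in such a lattice has finite index \cite[\S6]{GL}. Theorem \ref{thm:main} answers this for all non-uniform lattices in characteristic other than $2$, with no assumption on the projections. The new cases include $\mathrm{SL}_2(\Z[1/p])$, the Hilbert modular groups, the lattices of $\Q$-rank one in $\mathrm{SL}_3(\R)$, and $\mathrm{SL}_n(\mathbb F_q[t,t^{-1}])$ for odd $q$. Free groups, by contrast, have a rich supply of boomerang subgroups \cite{GHL,Lederle}. A version of the notion for von Neumann algebras is studied in \cite{AGHJ}.

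We do not settle the question for uniform lattices. Nor do we treat lattices in almost simple groups of positive characteristic.

An invertible non-singular transformation of a measure space is \emph{conservative} if it has no wandering set of positive measure. As observed in \cite{GHL}, this condition is enough to produce boomerang subgroups. We therefore obtain stabilizer rigidity without a finite invariant measure.

\begin{corollary}\label{cor:conservative}
Let $\Lambda$ be as in Theorem \ref{thm:main}. Consider an ergodic non-singular action of $\Lambda$ on a standard $\sigma$-finite measure space $(X,\mu)$ in which every element is conservative. Then either $\mu$ is carried by a finite orbit, or $\mu(\Fix(g))=0$ for every non-central $g\in\Lambda$.
\end{corollary}

For lattices in products, recurrence is needed only along one solvable subgroup. This gives new information even about probability measures. Here is the simplest case of Theorem \ref{thm:solvable IRS}.

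\begin{corollary}\label{cor:SL2}
Let $R$ be a ring of $S$-integers with infinitely many units in a global field of characteristic other than $2$. Let $\nu$ be a probability measure on $\Sub(\mathrm{SL}_2(R))$ which is invariant under conjugation by upper triangular matrices. Then $\nu$-almost every subgroup is upper triangular or has finite index.
\end{corollary}

The method also gives groups whose only boomerang subgroups are the two obvious ones, as requested in \cite[Question 6.5]{GL}.

\begin{corollary}\label{cor:simple}
Let $F$ be any global field and $n\ge2$. Every non-trivial boomerang subgroup of $\mathrm{PSL}_n(F)$ is the whole group.
\end{corollary}

\subsection{Main ideas}
Our starting point is an idea from \cite[\S7.1]{DGGHL}, a work which builds on that of Peterson and Thom \cite{PT}. Suppose that an element $g$ conjugates a minimal parabolic subgroup $\bP$ to an opposite one. Choose a split torus which depends on $g$, namely the one shared by $\bP$ and $g\bP g^{-1}$. For a suitable element $b$ of this torus, the Bruhat decomposition shows that all the commutators $[g,b^n]$ lie in $\bP$. Dirichlet's unit theorem allows one to take $b$ in the lattice. Similar commutators have been used to study normal subgroups and conjugacy classes, see for instance \cite{ALM}.

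In \cite{DGGHL} this is combined with a decay estimate for traces, which depends on conjugation invariance and on a finite von Neumann algebra. We replace that part by an algebraic argument. If $g$ belongs to a boomerang subgroup, then so does one of these commutators, however late the return occurs. We are thus led to the recurrent subgroups of a solvable arithmetic group. We show that such a subgroup either lies in the unipotent radical or contains a congruence subgroup of it (Proposition \ref{prop:solvable}). This is the counterpart for subgroups of the dichotomy between induced and congruence characters in \cite[\S5]{DGGHL}. As in \cite{GL} and \cite{DGGHL}, the last step is the theorem that two opposite unipotent congruence subgroups generate a subgroup of finite index.

Lattices in almost simple groups contain no element of infinite order from a split torus, and so fall outside the argument of \cite{DGGHL}. For these we take $b$ in the anisotropic part of the Levi subgroup, or in a root group. The commutators then have to be controlled collectively, by a Zariski density argument.

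\subsection{Structure of the paper}
In \S\ref{sec:recurrence} we introduce returning subgroups, a class containing the boomerang subgroups, for which all our results hold. Notation and facts on arithmetic groups are collected in \S\ref{sec:arithmetic}. The behavior of returning subgroups under commensurability and central extensions is the subject of \S\ref{sec:comm}. Solvable groups are treated in \S\ref{sec:solvable}, and the arithmeticity criterion for products is deduced in \S\ref{sec:criterion}. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}, and its corollaries in \S\ref{sec:further}.

\section{Recurrence of subgroups}\label{sec:recurrence}

\subsection{Basic notions}
Our convention for commutators is $[g,h]=g^{-1}h^{-1}gh$.

\begin{definition}
Let $\Gamma$ and $\Delta$ be subgroups of a common group. We call $\Delta$ \emph{$\Gamma$-returning} if for every $g\in\Delta$ and every $\gamma\in\Gamma$ there is some $n\ge1$ with $\gamma^{-n}g\gamma^n\in\Delta$. If in addition $\Delta\le\Gamma$, we call $\Delta$ a \emph{returning subgroup of $\Gamma$}.
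\end{definition}

A boomerang subgroup is returning. Indeed, if $\gamma^{n_i}\Delta\gamma^{-n_i}\to\Delta$, then each $g\in\Delta$ belongs to $\gamma^{n_i}\Delta\gamma^{-n_i}$ for all large $i$.

The following properties follow at once from the definition. If $\Delta$ is $\Gamma$-returning and $\Gamma'\le\Gamma$, then $\Delta\cap\Gamma'$ is a returning subgroup of $\Gamma'$. Returning subgroups are preserved under taking preimages by homomorphisms and images by surjective homomorphisms.

\begin{lemma}\label{lem:returns}
Let $\Delta$ be $\Gamma$-returning and let $g\in\Delta$. If $h$ is an element of the ambient group with a positive power in $\Gamma$, then $[g,h^n]\in\Delta$ for infinitely many $n\ge1$.
\end{lemma}

\begin{proof}
If $h^j\in\Gamma$, apply the definition to each of the elements $h^{jk}$ with $k\ge1$.
\end{proof}

\subsection{Conservative actions}

\begin{lemma}\label{lem:conservative}
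Let a countable group $\Gamma$ act on a standard Borel space $X$, and let $x\mapsto\Delta_x\in\Sub(\Gamma)$ be an equivariant Borel map. Let $\Gamma'\le\Gamma$, and let $\mu$ be a $\sigma$-finite measure for which each element of $\Gamma'$ is non-singular and conservative. Then $\Delta_x$ is $\Gamma'$-returning for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
For $g\in\Gamma$ and $\gamma\in\Gamma'$ put
\[
E_{g,\gamma}=\{x\in X: g\in\Delta_x\text{ and }g\notin\Delta_{\gamma^nx}\text{ for all }n\ge1\}.
\]
The translates of this set by the powers of $\gamma$ are pairwise disjoint, so it is null. Since $\Delta_{\gamma^nx}=\gamma^n\Delta_x\gamma^{-n}$, the conclusion holds outside the union of these countably many sets.
\end{proof}

\section{Arithmetic lattices}\label{sec:arithmetic}

\subsection{The Standing Assumptions}\label{sub:standing}
Let $F$ be a global field and $S$ a finite non-empty set of places containing the Archimedean ones. Write $R$ for the ring of $S$-integers. Let $\bG\le\mathbf{GL}_m$ be a connected, simply connected, absolutely almost simple and $F$-isotropic $F$-group with
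\[
\sum_{v\in S}\rank_{F_v}(\bG)\ge2 .
\]
Let $\Gamma$ be a subgroup of finite index in $\bG(R)$.

For an $F$-subgroup $\mathbf L$ and a non-zero ideal $\cI\lhd R$, the principal congruence subgroup of level $\cI$ is denoted $\mathbf L(\cI)$. The group $\bG(F)$ commensurates $\Gamma$. In particular, every $\bG(F)$-conjugate of an element of $\Gamma$ has a positive power in $\Gamma$.

Fix a minimal $F$-parabolic subgroup $\bP$ with unipotent radical $\bU$. Let $\bA\le\bP$ be a maximal $F$-split torus and $\bM$ its centralizer, so that $\bP=\bM\bU$. Let $w\in\mathrm N_{\bG}(\bA)(F)$ represent the longest element of the relative Weyl group. The \emph{big cell} $\Omega=\bU w\bP$ is Zariski open in $\bG$, and the map
\begin{equation}\label{eq:bruhat}
\bU\times\bM\times\bU\to\Omega,\qquad (x,m,u)\mapsto xwmu
\end{equation}
is an $F$-isomorphism of varieties. For $g\in\Omega(F)$ the groups $\bP$ and $g\bP g^{-1}$ are opposite. If $\rank_F(\bG)=1$, then $\bG(F)$ is the disjoint union of $\bP(F)$ and $\Omega(F)$. See \cite[\S21]{Borel} for these facts.

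\subsection{Unipotent congruence subgroups}
The following deep theorem is our main external input. It is due to Raghunathan and Venkataramana, after work of Tits and Vaserstein. The formulation is the one in \cite[Theorem 6.2 and Remark 6.3]{DGGHL}.

\begin{theorem}[\cite{Rag92,Ven94}]\label{thm:RV}
Assume that $\chr(F)\ne2$. Let $\bU$ and $\bU'$ be the unipotent radicals of two opposite minimal $F$-parabolic subgroups. For every non-zero ideal $\cI\lhd R$, the group $\langle\bU(\cI),\bU'(\cI)\rangle$ has finite index in $\bG(R)$.
\end{theorem}

For $g\in\bG(F)$, the group $g\bU(\cI)g^{-1}$ contains a congruence subgroup of $g\bU g^{-1}$ \cite[Lemma I.3.1.1]{Margulis}. This gives the form of the theorem that we use.

\begin{corollary}\label{cor:RV}
Assume that $\chr(F)\neq2$. If a subgroup $\Delta\le\bG(F)$ meets $\Omega$ and contains $\bU(\cI)$ for some non-zero ideal $\cI$, then it contains a finite-index subgroup of $\Gamma$.
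\end{corollary}

\begin{lemma}\label{lem:polynomial}
Let $\psi$ be an $F$-automorphism of the variety $\bU$ which fixes the identity. Then $\psi(\bU(R))$ contains $\bU(\cI)$ for some non-zero ideal $\cI$.
\end{lemma}

\begin{proof}
The entries of $\psi^{-1}(z)-1$ are polynomials over $F$, without constant term, in the entries of $z-1$. Take $\cI$ to be generated by a common denominator of their coefficients. Then $\psi^{-1}(\bU(\cI))\subset\bU(R)$.
\end{proof}

\subsection{Zariski density}
A density theorem for boomerang subgroups is proved in \cite{GL}. For returning subgroups the following simple version is sufficient. We state it for almost $F$-simple groups, so that it also applies after restriction of scalars.

\begin{lemma}\label{lem:dense}
Let $\mathbf H$ be a connected almost $F$-simple group and $\Gamma\le\mathbf H(F)$ an $S$-arithmetic subgroup. Assume that some connected one-dimensional $F$-subgroup $\mathbf C\le\mathbf H$ contains an element of $\Gamma$ of infinite order. Then every non-central $\Gamma$-returning subgroup $\Delta\le\mathbf H(F)$ is Zariski dense.
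\end{lemma}

\begin{proof}
Let $\mathbf D$ be the Zariski closure of $\Delta$. For $g\in\Delta$, the set of $c\in\mathbf C$ with $c^{-1}gc\in\mathbf D$ is closed. It is infinite by Lemma \ref{lem:returns}, so it equals $\mathbf C$. Hence $\mathbf C$ normalizes $\mathbf D$.

The same applies to every $\mathbf H(F)$-conjugate of $\mathbf C$. As $\mathbf H(F)$ is Zariski dense, these conjugates generate a non-trivial connected normal $F$-subgroup, that is, all of $\mathbf H$. So $\mathbf D$ is a non-central normal $F$-subgroup, and $\mathbf D=\mathbf H$.
\end{proof}

\section{Commensurability and central extensions}\label{sec:comm}

In this section we show that the conclusion of Theorem \ref{thm:main} can be moved between a lattice and its arithmetic model.

\begin{proposition}\label{prop:comm}
Let $f:\Gamma\to\Lambda$ be a homomorphism whose image has finite index. Assume that $\Lambda$ has an element of infinite order, and that every infinite returning subgroup of $\Gamma$ has finite index. Then a returning subgroup of $\Lambda$ either has finite index, or consists of elements with finite conjugacy classes.
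\end{proposition}

\begin{proof}
Let $\Delta$ be a returning subgroup of $\Lambda$. If $\Delta$ is infinite, then $f^{-1}(\Delta)$ is an infinite returning subgroup of $\Gamma$. It has finite index, and therefore so does $\Delta$.

Suppose that $\Delta$ is finite and let $g\in\Delta$. For each $\gamma\in\Lambda$, Lemma \ref{lem:returns} gives $n\ne n'$ with $\gamma^{-n}g\gamma^n=\gamma^{-n'}g\gamma^{n'}$. So the centralizer of $g$ contains a positive power of every element of $\Lambda$. Such a subgroup is infinite and returning, and has finite index by the first paragraph.
\end{proof}

\begin{proposition}\label{prop:central}
Let $\Lambda$ be a group all of whose finite-index subgroups have finite abelianization, and let $Z$ be its center. Assume that every non-trivial returning subgroup of $\Lambda/Z$ has finite index. Then every returning subgroup of $\Lambda$ is central or has finite index.
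\end{proposition}

\begin{proof}
Let $\Delta$ be returning and non-central. Its image in $\Lambda/Z$ is returning and non-trivial, so $\Delta Z$ has finite index in $\Lambda$. The subgroup $\Delta$ is normal in $\Delta Z$ with abelian quotient, and this quotient is finite by assumption.
\end{proof}

\section{Returning subgroups of arithmetic solvable groups}\label{sec:solvable}

Throughout \S\ref{sec:solvable} and \S\ref{sec:criterion} we keep the Standing Assumptions and suppose that $|S|\ge2$. The characteristic of $F$ is arbitrary unless stated otherwise.

\subsection{The solvable group}
Call a unit $t\in R^\times$ \emph{regular} if $|t|_v\ne1$ for every $v\in S$. Regular units exist. Indeed, by Dirichlet's unit theorem the logarithmic image of $R^\times$ is a lattice in the hyperplane $\sum_vx_v=0$ of $\R^S$. Since $|S|\geq 2$, it is not covered by the coordinate hyperplanes. Non-zero powers of a regular unit are regular, and in particular different from $1$.

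\begin{lemma}\label{lem:finite module}
Let $\tau$ be a regular unit, and let $R_\tau$ be the subring of $R$ generated by $\tau^{\pm1}$. Then $R$ is a finitely generated $R_\tau$-module, and every finitely generated torsion $R_\tau$-module is finite.
\end{lemma}

\begin{proof}
A proper valuation ring of $F$ containing $\tau^{\pm1}$ belongs to a non-Archimedean place $v$ with $|\tau|_v=1$. Such a place lies outside $S$, so the valuation ring contains $R$. Hence $R$ is integral over $R_\tau$. It is a finitely generated ring, and thus a finitely generated module. The ring $R_\tau$ is finitely generated and one-dimensional, so its proper quotients are finite. This gives the second assertion.
\end{proof}

Choose a cocharacter $\lambda_0$ of $\bA$ whose weights on $\mathrm{Lie}(\bU)$ are positive, and put $\lambda(s)=\lambda_0(s)\,w^{-1}\lambda_0(s)^{-1}w$. The longest element is an involution which exchanges positive and negative roots. So $\lambda$ has positive weights on $\mathrm{Lie}(\bU)$, and
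\begin{equation}\label{eq:w}
w^{-1}\lambda(s)w=\lambda(s)^{-1}.
\end{equation}
Fix a regular unit $t$. After replacing it by a power we may assume that $a=\lambda(t)$ lies in $\Gamma$. Define
\[
U=\bU(F)\cap\Gamma\qquad\text{and}\qquad B=\langle a\rangle\ltimes U .
\]

There is a $\lambda$-invariant central series of $F$-subgroups
\[
\bU=\bU_1\supset\bU_2\supset\dots\supset\bU_{r+1}=\{e\}
\]
in which each $\mathbf V_i=\bU_i/\bU_{i+1}$ is a vector group, and conjugation by $\lambda(s)$ acts on $\mathbf V_i$ as a scalar $s^{e_i}$ with $e_i>0$ \cite[Lemma 5.3]{DGGHL}.

\begin{lemma}\label{lem:Lang}
Let $c\in a^N\bU(F)$ with $N\ne0$. Then $c$ is conjugate to $a^N$ by an element of $\bU(F)$, and $y\mapsto[y,c]$ is an $F$-automorphism of the variety $\bU$.
\end{lemma}

\begin{proof}
The semisimple element $a^N$ normalizes $\bU$ and has no non-zero fixed vector in its Lie algebra. By \cite[9.3]{Borel}, the map $y\mapsto[y,a^N]$ is an $F$-automorphism of the variety $\bU$. Since $y^{-1}a^{-N}y=[y,a^N]a^{-N}$, every element of $\bU(F)a^{-N}$ is $\bU(F)$-conjugate to $a^{-N}$. This applies to $c^{-1}$. The second assertion for $c$ now follows by conjugation.
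\end{proof}

\subsection{The dichotomy}

\begin{proposition}\label{prop:solvable}
Let $D$ be a returning subgroup of $B$. Then either $D\le U$, or $D$ contains $\bU(\cI)$ for some non-zero ideal $\cI\lhd R$.
\end{proposition}

\begin{proof}
Suppose that $D$ contains an element $c\in a^NU$ with $N\ne0$. Let $\alpha$ be the automorphism $x\mapsto c^{-1}xc$ of $\bU$. It preserves each of $\bU(R)$, $U$ and $D\cap U$.

We first show that $D\cap U$ has finite index in $U$. Fix $i$, and let $W_i\le Y_i\le\mathbf V_i(F)$ be the images of $D\cap\bU_i(F)$ and of $U\cap\bU_i(F)$. The series is central, so $\alpha$ acts on $\mathbf V_i$ as the scalar $\tau=t^{-Ne_i}$, which is a regular unit. Thus $W_i$ and $Y_i$ are $R_\tau$-modules. The quotient map $\bU_i\to\mathbf V_i$ is given by polynomials over $F$, so the coordinates of the elements of $Y_i$ have a common denominator. By Lemma \ref{lem:finite module}, the module $Y_i$ is finitely generated.

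Let $x\in U\cap\bU_i(F)$ have image $\bar x\in Y_i$. The element $xcx^{-1}$ lies in $B$. Hence for some $k\ge1$ the group $D$ contains
\[
[c,xc^kx^{-1}]=\alpha(x)\,\alpha^{k+1}(x^{-1})\,\alpha^k(x)\,x^{-1}.
\]
This element lies in $\bU_i(F)$, and its image in $\mathbf V_i(F)$ is
\[
(\tau-\tau^{k+1}+\tau^k-1)\,\bar x=-(\tau-1)(\tau^k-1)\,\bar x .
\]
The scalar on the right is a non-zero element of $R_\tau$. So $Y_i/W_i$ is a torsion module, and it is finite by Lemma \ref{lem:finite module}. It follows that
\[
[U:D\cap U]=\prod_{i=1}^r[Y_i:W_i]<\infty .
\]

Let $Y$ be the normal core of $D\cap U$ in $\bU(R)$. It is $\alpha$-invariant and has finite index. Some positive power $\alpha^j$ acts trivially on the finite group $\bU(R)/Y$, which means that
\[
[y,c^j]=y^{-1}\alpha^j(y)\in Y\qquad\text{for all }y\in\bU(R).
\]
By Lemmas \ref{lem:Lang} and \ref{lem:polynomial}, these commutators include all the elements of some $\bU(\cI)$.
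\end{proof}

\section{An arithmeticity criterion}\label{sec:criterion}

We now combine Proposition \ref{prop:solvable} with the commutator computation of \cite[\S7.1]{DGGHL}. The torus used in that computation varies with the element $g$, but all the tori that occur lie in $\bP$. For this reason recurrence under $B$ alone is enough.

\begin{theorem}\label{thm:criterion}
Assume that $|S|\ge2$. Let $\Delta\le\bG(F)$ be a $B$-returning subgroup which meets the big cell $\Omega$. Then $\Delta$ contains $\bU(\cI)$ for some non-zero ideal $\cI\lhd R$. If $\chr(F)\ne2$, then $\Delta$ contains a finite-index subgroup of $\Gamma$.
\end{theorem}

\begin{proof}
Note first that every $c\in a^N\bU(F)$ with $N\neq0$ has a positive power in $B\setminus U$. Indeed, $c$ is conjugate to $a^N$ by Lemma \ref{lem:Lang}, so $c^j\in\Gamma$ for some $j\geq1$. Then $a^{-Nj}c^j\in\bU(F)\cap\Gamma=U$.

Take $g\in\Delta\cap\Omega$ and write $g=xwmu$ as in \eqref{eq:bruhat}, with $x,u\in\bU(F)$ and $m\in\bM(F)$. Put $b=xax^{-1}$. By the first paragraph, $b$ has a positive power in $B$. Lemma \ref{lem:returns} provides $n\ge1$ with $[g,b^n]\in\Delta$. Using \eqref{eq:w} and the fact that $m$ commutes with $a$, we find
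\begin{align*}
[g,b^n]&=\left(u^{-1}m^{-1}w^{-1}a^{-n}wmu\right)\left(xa^nx^{-1}\right)\\
&=\left(u^{-1}a^nu\right)\left(xa^nx^{-1}\right)\in a^{2n}\bU(F).
\end{align*}
A positive power of this element lies in $B\setminus U$. So $\Delta\cap B$ is a returning subgroup of $B$ which is not contained in $U$. It contains some $\bU(\cI)$ by Proposition \ref{prop:solvable}. The last assertion is Corollary \ref{cor:RV}.
\end{proof}

\section{Rigidity of boomerang subgroups}\label{sec:proof}

We prove the following arithmetic statement, and then deduce Theorem \ref{thm:main} from it.

\begin{theorem}\label{thm:arithmetic}
Under the Standing Assumptions, suppose either that $\chr(F)=0$, or that $\chr(F)\ne2$ and $|S|\ge2$. Then every non-central $\Gamma$-returning subgroup $\Delta\le\bG(F)$ contains a finite-index subgroup of $\Gamma$.
\end{theorem}

\subsection{The case of several places}

\begin{proof}[Proof of Theorem \ref{thm:arithmetic} when $|S|\ge2$]
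The image of $\lambda$ is a one-dimensional torus containing $a\in\Gamma$, which has infinite order. By Lemma \ref{lem:dense} the group $\Delta$ is Zariski dense, so it meets $\Omega$. It is $B$-returning because $B\le\Gamma$. Theorem \ref{thm:criterion} applies.
\end{proof}

\subsection{The case of a single place}
It remains to treat $\chr(F)=0$ and $|S|=1$, in which case $R$ is the ring of integers of $F$. We restrict scalars to $\Q$ and keep the names of the groups. Thus in this subsection $\bG$ is an almost $\Q$-simple group of real rank at least two, $\Gamma$ is an arithmetic subgroup of $\bG(\Q)$, and $\bP=\bM\bU$ is a minimal $\Q$-parabolic subgroup. We take $\bA$ to be the maximal $\Q$-split torus in the center of $\bM$.

Fix a non-central $\Gamma$-returning subgroup $\Delta\le\bG(\Q)$. Every rational unipotent element has a positive power in $\Gamma$. Applying Lemma \ref{lem:dense} to a one-parameter unipotent subgroup, we see that $\Delta$ is Zariski dense.

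Let $\mathbf Q$ be a proper $\Q$-parabolic subgroup with unipotent radical $\mathbf N$. We regard $\fv_{\mathbf Q}=\mathbf N/[\mathbf N,\mathbf N]$ as a vector space defined over $\Q$, on which $\mathbf Q$ acts by conjugation. The image of $y\in\mathbf N$ in $\fv_{\mathbf Q}$ is written $\bar y$. Let $W_{\mathbf Q}\subset\fv_{\mathbf Q}$ be the subspace spanned by the image of $\Delta\cap\mathbf N$, and put
\[
\bK_{\mathbf Q}=\{q\in\mathbf Q:(\Ad(q)-1)\fv_{\mathbf Q}\subset W_{\mathbf Q}\}.
\]
This is the closed subgroup of elements which preserve $W_{\mathbf Q}$ and act trivially on $\fv_{\mathbf Q}/W_{\mathbf Q}$. It contains $\mathbf N$.

\begin{lemma}\label{lem:K}
The group $\Delta\cap\mathbf Q$ is contained in $\bK_{\mathbf Q}$.
\end{lemma}

\begin{proof}
Let $q\in\Delta\cap\mathbf Q$ and $y\in\mathbf N(\Q)$. By Lemma \ref{lem:returns} there is $k\ge1$ with $[q,y^k]\in\Delta\cap\mathbf N$. The image of this element in $\fv_{\mathbf Q}$ is $k(1-\Ad(q^{-1}))\bar y$. As $y$ is arbitrary, $q^{-1}\in\bK_{\mathbf Q}$.
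\end{proof}

Our aim is to prove that $W_\bP=\fv_\bP$. We use the following description of $\fv_\bP$ \cite{ABS}. Over $\overline\Q$ it is a direct sum of pairwise non-isomorphic irreducible $\bM$-modules. These are indexed by the absolute simple roots which are not roots of $\bM$, and each is generated by the corresponding root vector. The Galois orbits of these roots correspond to the simple relative roots \cite[\S6]{BT}.

\begin{proposition}\label{prop:rank one}
If $\rank_\Q(\bG)=1$, then $W_\bP=\fv_\bP$.
\end{proposition}

\begin{proof}
We drop the index $\bP$, and suppose that $W\ne\fv$. There is a single Galois orbit in the description above, so $\fv$ is irreducible over $\Q$ as a representation of $\bM$. Its kernel is finite. Indeed, an element of the reductive group $\bM$ acting trivially on $\fv$ acts trivially on $\mathrm{Lie}(\bU)$, and by duality on the opposite nilradical. These two generate $\mathrm{Lie}(\bG)$. We deduce:
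\begin{equation}\label{eq:no normal}
\text{$\bK$ contains no non-trivial connected normal $\Q$-subgroup of $\bM$.}
\end{equation}
For if $\mathbf L$ is such a subgroup, then the vectors $(\Ad(l)-1)z$ with $l\in\mathbf L$ and $z\in\fv$ span a non-zero $\bM$-invariant $\Q$-subspace of $W$.

The group $\bM$ is an almost direct product of the one-dimensional torus $\bA$ and a $\Q$-anisotropic reductive group $\bM_0$. It contains a maximal $\R$-split torus of $\bG$, so $\bM_0(\R)$ is not compact. The group $\bM_0\cap\Gamma$ is a cocompact lattice in $\bM_0(\R)$, and hence contains an element $b$ of infinite order. Replacing $b$ by a power, we may assume that the Zariski closure $\bT$ of $\langle b\rangle$ is connected.

Every infinite set of positive powers of $b$ is Zariski dense in $\bT$. This follows from the Skolem--Mahler--Lech theorem \cite{Lech}: in characteristic zero, a linear recurrence sequence with infinitely many zeros vanishes on an arithmetic progression. One applies it to $f(b^n)$ for a regular function $f$, and notes that the powers of $b$ along a progression are dense in the connected group $\bT$.

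For $s\in\bM$ write $\theta(s)=w^{-1}sw\in\bM$. Let $g=xwmu\in\Delta\cap\Omega$. By Lemma \ref{lem:returns}, for infinitely many $n$ the group $\Delta\cap\bP$ contains
\begin{equation}\label{eq:commutator}
[g,xb^nx^{-1}]=u^{-1}m^{-1}\theta(b^n)^{-1}mu\cdot xb^nx^{-1}.
\end{equation}
This element lies in $\bK$ by Lemma \ref{lem:K}. Since $\bU\le\bK$, so does its component in $\bM$. The powers $b^n$ that occur are dense in $\bT$, and $\Delta\cap\Omega$ is dense in $\Omega$. Therefore
\begin{equation}\label{eq:levi}
m^{-1}\theta(s)^{-1}m\,s\in\bK\qquad\text{for all }m\in\bM,\ s\in\bT .
\end{equation}

Multiply \eqref{eq:levi} on the right by the inverse of the same expression with $m=e$. We get $[m,\theta(s)]\in\bK$. The group $[\bM,\theta(\bT)]$ is a connected normal $\Q$-subgroup of $\bM$, so it is trivial by \eqref{eq:no normal}. Thus $\theta(\bT)$ and $\bT$ are central in $\bM$. Now $s\mapsto\theta(s)^{-1}s$ is a homomorphism from $\bT$ to the center of $\bM$, with image in $\bK$. By \eqref{eq:no normal} it is trivial, so $\theta(b)=b$.

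The element \eqref{eq:commutator} consequently equals $u^{-1}b^{-n}u\,xb^nx^{-1}$, and lies in $\Delta\cap\bU$. Its image in $\fv$ is $(\Ad(b^{-n})-1)(\bar u+\bar x)$, and this vector belongs to $W$. The same two density statements give $(\Ad(s)-1)\fv\subset W$ for all $s\in\bT$. So $\bT$ is a non-trivial connected central $\Q$-subgroup of $\bM$ contained in $\bK$. This contradicts \eqref{eq:no normal}.
\end{proof}

For boomerang subgroups, the case of higher $\Q$-rank is already contained in \cite{GL}. We include a proof, since our hypothesis is weaker and the argument is short.

\begin{proposition}\label{prop:higher}
If $\rank_\Q(\bG)\ge2$, then $W_\bP=\fv_\bP$.
\end{proposition}

\begin{proof}
The space $\fv_\bP$ is spanned by the images of the root spaces $\mathfrak g_\beta$ of the simple relative roots. Fix such a root $\beta$. The relative root system is irreducible of rank at least two, so there is a simple root $\alpha$ adjacent to $\beta$. Let $\bU_{\pm\alpha}$ be the root groups of $\pm\alpha$, and let $\mathbf Q$ be the parabolic subgroup generated by $\bP$ and $\bU_{-\alpha}$. Write $\bK=\bK_{\mathbf Q}$.

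Let $c\in\bU_{-\alpha}(\Q)$ and put $b=wcw^{-1}\in\bU(\Q)$. Let $g=xwq\in\Delta\cap\Omega$, with $x\in\bU(\Q)$ and $q\in\bP(\Q)$. By Lemmas \ref{lem:returns} and \ref{lem:K}, for infinitely many $n$ we have
\[
[g,xb^nx^{-1}]=q^{-1}c^{-n}q\cdot xb^nx^{-1}\in\Delta\cap\mathbf Q\subset\bK .
\]
The expression is polynomial in $n$, so it lies in $\bK$ also for $n=1$. Since $\Delta\cap\Omega$ is dense in $\Omega$, it follows that $q^{-1}c^{-1}q\,b\in\bK$ for all $q\in\bP$. Comparing with $q=e$ gives $[q,c]\in\bK$ for all $q\in\bP$ and all $c\in\bU_{-\alpha}$.

Take $q\in\bA$ with $\alpha(q)$ not a root of unity. The commutators $[q,c]$ then exhaust $\bU_{-\alpha}$ by \cite[9.3]{Borel}, so $\bU_{-\alpha}\le\bK$. It follows that $q^{-1}\bU_{-\alpha}q\le\bK$ for every $q\in\bP$. The set $\bU_{-\alpha}\bP$ is dense in $\mathbf Q$, so $\bK$ contains every $\mathbf Q$-conjugate of $\bU_{-\alpha}$, including $\bU_\alpha$.

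The group $\langle\bU_\alpha,\bU_{-\alpha}\rangle$ contains the one-dimensional subtorus of $\bA$ given by the coroot of $\alpha$. The root $\beta$ is non-trivial on this subtorus. So for some $s\in\bA\cap\bK$ we have $(\Ad(s)-1)\mathfrak g_\beta=\mathfrak g_\beta$. Hence the image of $\mathfrak g_\beta$ in $\fv_{\mathbf Q}$ lies in $W_{\mathbf Q}$. The unipotent radical of $\mathbf Q$ is contained in $\bU$, and the induced map $\fv_{\mathbf Q}\to\fv_\bP$ sends $W_{\mathbf Q}$ into $W_\bP$. So $W_\bP$ contains the image of $\mathfrak g_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arithmetic} when $|S|=1$]
By Propositions \ref{prop:rank one} and \ref{prop:higher}, there are finitely many elements of $\Delta\cap\bU$ whose images span $\fv_\bP$. Passing to powers, we may assume that they lie in $\bU(\Z)$. They generate a Zariski-dense subgroup of $\bU$, which has finite index in $\bU(\Z)$ by \cite[Chapter II]{Rag72}.

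So $\Delta$ contains the $N$-th power of every element of $\bU(\Z)$, for some $N\ge1$. In characteristic zero the $N$-th power map is an automorphism of the variety $\bU$. Lemma \ref{lem:polynomial} shows that $\Delta$ contains a congruence subgroup of $\bU$. As $\Delta$ meets $\Omega$, we conclude by Corollary \ref{cor:RV}, applied to the original $F$-group.
\end{proof}

\subsection{Lattices in semisimple groups}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the conclusion for all returning subgroups of $\Lambda$. By the arithmeticity theorem (\cite[Chapter IX]{Margulis}, \cite{Ven88}), there are $F$, $S$ and $\bG$ as in the Standing Assumptions and a continuous homomorphism $f:\prod_{v\in S}\bG(F_v)\to H$ with finite kernel and cocompact image, such that $f(\bG(R))$ is commensurable with $\Lambda$. The group $\bG$ is $F$-isotropic because $\Lambda$ is non-uniform. If $H$ has at least two factors, then $|S|\ge2$.

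Put $\Gamma=\bG(R)\cap f^{-1}(\Lambda)$. Its center is finite, so by Theorem \ref{thm:arithmetic} every infinite returning subgroup of $\Gamma$ has finite index. By Proposition \ref{prop:comm}, a returning subgroup of $\Lambda$ either has finite index, or consists of elements that centralize finite-index subgroups of $\Lambda$. Such elements are central by the Borel density theorem.
\end{proof}

\section{Further results and implications}\label{sec:further}

\subsection{Stabilizer rigidity for conservative actions}

\begin{proof}[Proof of Corollary \ref{cor:conservative}]
By Lemma \ref{lem:conservative}, almost every stabilizer is a returning subgroup of $\Lambda$. By the proof of Theorem \ref{thm:main}, it is central or has finite index. The set of points with finite orbit is invariant, hence null or conull. If it is null, then almost every stabilizer is central. If it is conull, then ergodicity forces $\mu$ to be carried by one orbit, since a Borel equivalence relation with finite classes has a Borel transversal.
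\end{proof}

\subsection{Measures invariant under a solvable subgroup}
In this subsection we keep the Standing Assumptions, with $|S|\ge2$ and $\chr(F)\ne2$. Let $B\le\Gamma$ be the solvable group of \S\ref{sec:solvable}.

\begin{theorem}\label{thm:solvable IRS}
Let $\nu$ be a $B$-invariant probability measure on $\Sub(\Gamma)$. Then $\nu$-almost every subgroup either has finite index or is disjoint from $\Omega$. If $\rank_F(\bG)=1$, the second alternative means that the subgroup lies in $\bP$.
\end{theorem}

\begin{proof}
A transformation preserving a probability measure is conservative. By Lemma \ref{lem:conservative}, almost every subgroup is $B$-returning. Apply Theorem \ref{thm:criterion}.
\end{proof}

Corollary \ref{cor:SL2} is the case $\bG=\mathbf{SL}_2$, as $R^\times$ is infinite exactly when $|S|\ge2$.

Since $B$ is amenable, invariant measures can be manufactured from any given subgroup. This gives a statement about all subgroups of infinite index at once.

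\begin{corollary}\label{cor:Folner}
Let $(\Phi_n)$ be a left F\o lner sequence in $B$, and let $g\in\Gamma\cap\Omega$. Then
\[
\lim_{n\to\infty}\ \sup_{\Delta}\ \frac{|\{\beta\in\Phi_n: g\in\beta\Delta\beta^{-1}\}|}{|\Phi_n|}=0,
\]
where the supremum is over all subgroups $\Delta\le\Gamma$ of infinite index.
\end{corollary}

\begin{proof}
The higher-rank lattice $\Gamma$ is finitely generated, so the subgroups of infinite index form a compact subset $X$ of $\Sub(\Gamma)$. Suppose that the ratio is at least $\varepsilon>0$ along a subsequence, for subgroups $\Delta_n\in X$. Average the point masses at $\beta\Delta_n\beta^{-1}$ over $\beta\in\Phi_n$. Any weak limit point of these measures is a $B$-invariant probability measure on $X$. It gives mass at least $\varepsilon$ to the clopen set of subgroups containing $g$, contrary to Theorem \ref{thm:solvable IRS}.
\end{proof}

\begin{remark}
Suppose that $\rank_F(\bG)=1$. Given a finite set $E$ of non-central elements of $\Gamma$, one can choose $\bP$ disjoint from $E$. Corollary \ref{cor:Folner} then says that most $B$-conjugates of a subgroup of infinite index avoid $E$. The existence of one conjugate avoiding $E$ is the conclusion of the strong normal subgroup theorem of Bader, Gelander and Levit \cite{BGL}.
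\end{remark}

\subsection{Groups of rational points}
The next result does not use Theorem \ref{thm:RV}, and so holds in every characteristic. As usual, $\bG(F)^+$ is the group generated by the $F$-points of the unipotent radicals of the minimal $F$-parabolic subgroups.

\begin{theorem}\label{thm:rational}
Let $\bG$ be a connected, simply connected, absolutely almost simple isotropic group over a global field $F$. Every non-central returning subgroup $\Delta$ of $\bG(F)$ contains $\bG(F)^+$.
\end{theorem}

\begin{proof}
Let $\bU$ be the unipotent radical of a minimal $F$-parabolic subgroup. For every finite set $S$ of at least two places, containing the Archimedean ones, Lemma \ref{lem:dense} and Theorem \ref{thm:criterion} show that $\Delta$ contains a congruence subgroup $U_S$ of the $S$-integral points of $\bU$.

Fix one such set $S_0$, and let $\mathbb A^{S_0}$ be the ring of adeles away from $S_0$. Recall that $\bU(F)$ is dense in $\bU(\mathbb A^{S_0})$, because $\bU$ is split unipotent. Let $E$ be the closure of $\Delta\cap\bU(F)$ in $\bU(\mathbb A^{S_0})$. Since $\Delta$ contains $U_{S_0}$, the subgroup $E$ is open and $E\cap\bU(F)=\Delta\cap\bU(F)$. For each $v\notin S_0$, the closure of $U_{S_0\cup\{v\}}$ contains $\bU(F_v)$. So $E$ is a closed subgroup containing all the local factors, and $E=\bU(\mathbb A^{S_0})$. Hence $\bU(F)\le\Delta$.
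\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
The preimage in $\mathrm{SL}_n(F)$ of a non-trivial boomerang subgroup is returning and non-central. It contains $\mathrm{SL}_n(F)^+=\mathrm{SL}_n(F)$ by Theorem \ref{thm:rational}.
\end{proof}

\subsection{Lie groups with infinite center}

\begin{theorem}
Let $H$ be a connected semisimple Lie group of real rank at least two, without compact factors and with arbitrary center. Let $\Lambda\le H$ be a non-uniform irreducible lattice. Then every boomerang subgroup of $\Lambda$ is central or has finite index, and the conclusion of Corollary \ref{cor:conservative} holds for $\Lambda$.
\end{theorem}

\begin{proof}
The group $\Ad(\Lambda)=\Lambda/\mathrm Z(\Lambda)$ is a center-free non-uniform irreducible lattice in the real points of an adjoint semisimple group \cite[Lemma IX.6.1]{Margulis}. By the proof of Theorem \ref{thm:main}, its non-trivial returning subgroups have finite index. The finite-index subgroups of $\Lambda$ are irreducible lattices in $H$, and so have finite abelianization \cite[IX.6.18]{Margulis}. By Proposition \ref{prop:central}, every returning subgroup of $\Lambda$ is central or has finite index. This gives the first assertion, and it is the only property of $\Lambda$ used in the proof of Corollary \ref{cor:conservative}.
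\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHJ} T. Amrutam, Y. Glasner, Y. Hartman and Y. Jiang, \emph{Invariant random maps and boomerang subalgebras of group von Neumann algebras}, arXiv:2610.41417.

\bibitem{ALM} N. Avni, A. Lubotzky and C. Meiri, \emph{First order rigidity of non-uniform higher rank arithmetic groups}, Invent. Math. \textbf{217} (2019), 219--240.

\bibitem{ABS} H. Azad, M. Barry and G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem{BGL} U. Bader, T. Gelander and A. Levit, \emph{Spectral gap for products and a strong normal subgroup theorem}, preprint, 2024.

\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BT} A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem{DGGHL} A. Dogon, M. Glasner, Y. Gorfine, L. Hanany and A. Levit, \emph{Non-uniform higher-rank lattices are character rigid}, arXiv:2507.21862.

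\bibitem{GHL} Y. Glasner, T. Hartnick and W. Lederle, \emph{Elementwise conservative actions and new constructions of boomerang subgroups}, preprint, 2025.

\bibitem{GL} Y. Glasner and W. Lederle, \emph{Strong subgroup recurrence and the Nevo--Stuck--Zimmer theorem}, arXiv:2208.14758.

\bibitem{Lech} C. Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.

\bibitem{Lederle} W. Lederle, \emph{Critical exponents of boomerang subgroups in the free group}, arXiv:2512.20767.

\bibitem{MY} S. Machado and Y. Yifrach, \emph{Local spectral gap and the Stuck--Zimmer conjecture}, arXiv:2609.39424.

\bibitem{Margulis} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{PT} J. Peterson and A. Thom, \emph{Character rigidity for special linear groups}, J. Reine Angew. Math. \textbf{716} (2016), 207--228.

\bibitem{Rag72} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

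\bibitem{Rag92} M. S. Raghunathan, \emph{A note on generators for arithmetic subgroups of algebraic groups}, Pacific J. Math. \textbf{152} (1992), 365--373.

\bibitem{SZ} G. Stuck and R. J. Zimmer, \emph{Stabilizers for ergodic actions of higher rank semisimple groups}, Ann. of Math. \textbf{139} (1994), 723--747.

\bibitem{Ven88} T. N. Venkataramana, \emph{On superrigidity and arithmeticity of lattices in semisimple groups over local fields of arbitrary characteristic}, Invent. Math. \textbf{92} (1988), 255--306.

\bibitem{Ven94} T. N. Venkataramana, \emph{On systems of generators of arithmetic subgroups of higher rank groups}, Pacific J. Math. \textbf{166} (1994), 193--212.

\end{thebibliography}

\end{document}
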